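\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NB}{\mathbf{N}}
\newcommand{\CB}{\mathbf{C}}
\newcommand{\OB}{\mathbf{O}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\PC}{\mathcal{P}}

\begin{document}

\title[Squares of $p'$-degrees and normal Sylow subgroups]{Sums of squares of $p'$-degrees and normal Sylow subgroups}
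\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime and $G$ a finite group. G.~Navarro asked whether $G$ has a normal Sylow $p$-subgroup precisely when the sum of the squares of its irreducible character degrees prime to $p$ has the same $p'$-part as $|G|$. We show that the answer is negative for every $p$. Our examples are solvable and have self-normalizing Sylow $p$-subgroups. They cannot be told apart from nilpotent groups even by summing $\chi(1)^2$ over the characters with any prescribed value of $\chi(1)_p$. We also show that every finite group is a direct factor of a group satisfying Navarro's condition. On the other hand, the condition does characterize normality for groups with abelian Sylow $p$-subgroups and for $p$-solvable groups of $p$-length one.
\end{abstract}

\maketitle

\section{Introduction}

The complex group algebra $\CC G$ of a finite group $G$ carries the same information as the list of irreducible character degrees of $G$, with multiplicities. The attempt to recover the structure of $G$ from this list goes back to Problem~2 of Brauer \cite{B}. Let $p$ be a prime and $P\in\Syl_p(G)$. Isaacs \cite{Is1} showed that $\CC G$ determines whether $G$ has a normal $p$-complement. By the It\^o--Michler theorem \cite{Mi}, it also determines whether $P$ is both normal and abelian. No such result is known for the normality of $P$ alone.

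There is a natural candidate for a criterion. Let $\Irr_{p'}(G)$ be the set of irreducible complex characters of $G$ of degree prime to $p$, and put
$$\Sigma_p(G):=\sum_{\chi\in\Irr_{p'}(G)}\chi(1)^2 .$$
For a positive rational number $x$ we write $x=x_p\,x_{p'}$, where $x_p$ is a power of $p$ and the numerator and denominator of $x_{p'}$ are prime to $p$. If $P$ is normal in $G$, then $\Irr_{p'}(G)=\Irr(G/P')$. Thus $\Sigma_p(G)=|G:P'|$, and so
\begin{equation}\label{crit}
 \Sigma_p(G)_{p'}=|G|_{p'} .
\end{equation}
Navarro suggested that the converse might hold.

\begin{que}[{\cite{N2}; see also \cite[\S1]{HMN}}]\label{question}
Does \eqref{crit} imply that $G$ has a normal Sylow $p$-subgroup?
\end{que}

This question was one of the motivations for the recent study of $\Sigma_p(G)$ by Hung, Mart\'inez and Navarro \cite{HMN}. They conjectured the following statement and proved it for $p=2$, and Law then obtained it in general.

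\begin{thm}[\cite{HMN,L}]
We have $\Sigma_p(G)\geq|\NB_G(P):P'|$, with equality if and only if $\NB_G(P)$ has a normal complement in $G$.
\end{thm}

Our first result answers Question~\ref{question}.

\begin{thmA}
For every prime $p$ there is a solvable group $G$ which satisfies \eqref{crit} and in which $\NB_G(P)=P<G$ for $P\in\Syl_p(G)$. It can be chosen to be an extension of an elementary abelian $p$-group by a Frobenius group with abelian kernel and complement of order $p$.
\end{thmA}

One might try to repair the criterion by taking the remaining characters into account. For $i\geq 0$, let $\Sigma_{p,i}(G)$ be the sum of $\chi(1)^2$ over all $\chi\in\Irr(G)$ with $\chi(1)_p=p^i$. These numbers do not suffice either.

\begin{thmB}
For every prime $p$ there are a group $G$ as in Theorem A and a nilpotent group $H$ such that $\Sigma_{p,i}(G)=\Sigma_{p,i}(H)$ for all $i\geq0$.
\end{thmB}

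In fact, condition \eqref{crit} puts no restriction on the groups that can be involved in $G$.

\begin{thmC}
Let $p$ be a prime and $X$ any finite group. Then there is a solvable group $Y$ of derived length at most $3$ such that $X^{p-1}\times Y$ satisfies \eqref{crit}.
\end{thmC}

The groups in Theorem A have $p$-length two, and their Sylow $p$-subgroups have an abelian subgroup of index $p$. Neither property can be improved.

\begin{thmD}
Let $G$ be a finite group satisfying \eqref{crit}, and let $P\in\Syl_p(G)$. Then $P$ is normal in $G$ in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $P$ is abelian;
\item $G$ is $p$-solvable of $p$-length at most one;
\item $|\OB^{p'}(G)|$ has at most one prime divisor different from $p$.
\end{enumerate}
\end{thmD}

A related setting appears in the work of Giannelli, Kleshchev, Navarro and Tiep \cite{GKNT}. For a solvable group with a self-normalizing Sylow $p$-subgroup $P$, their Theorem~C shows that restriction yields a natural bijection between $\Irr_{p'}(G)$ and $\Irr_{p'}(H)$ whenever $P\leq H\leq G$; the case $H=P$ is due to Navarro \cite{N1}. The idea is to single out the unique $P$-invariant constituent of a $p'$-degree character on a normal subgroup. In the same paper, orbit lengths on the characters of a unipotent radical decide which characters of a parabolic subgroup can have odd degree. In Section~\ref{S2} we use Clifford theory, with similar features, to express $\Sigma_p(G)$, for suitable affine groups, as a sum of squares of orbit lengths. In Section~\ref{S3} we show that this sum can be made divisible by an arbitrarily high power of a prime $r$ while $|G|_{p'}$ stays fixed. The resulting groups are then balanced against each other in Section~\ref{S4}. Cancellation of prime factors in products was used in a similar spirit by Piwek \cite{Pi}, for Thompson's problem on order types. Only the proof of Theorem~D(i) depends on the classification of finite simple groups.

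We stress that the groups $G$ and $H$ in Theorem B do not have isomorphic group algebras. Our results rule out the proposed criterion, and any other criterion formed from the numbers $\Sigma_{p,i}(G)$. They do not decide whether $\CC G$ itself determines the normality of $P$.

\section{Characters of $p'$-degree of affine groups}\label{S2}

Throughout, $p$ is a fixed prime and all groups are finite. Our notation for characters is that of \cite{Is2}. We put
$$\rho(G):=\bigl(\Sigma_p(G)/|G|\bigr)_{p'},$$
so that \eqref{crit} says that $\rho(G)=1$.

\begin{lem}\label{basic}
\begin{enumerate}[\rm(i)]
\item $\rho(G_1\times G_2)=\rho(G_1)\rho(G_2)$.
\item If $M$ is a normal subgroup of $G$ of index prime to $p$, then $\rho(G)=\rho(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is clear. For (ii), let $\chi\in\Irr(G)$ lie over $\theta\in\Irr(M)$. Then $\chi(1)/\theta(1)$ divides $|G:M|$ by \cite[(11.29)]{Is2}, so $\chi$ has $p'$-degree if and only if $\theta$ does. By Frobenius reciprocity,
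$$\Bigl(\sum_{\theta\in\Irr_{p'}(M)}\theta(1)\theta\Bigr)^G=\sum_{\chi\in\Irr_{p'}(G)}\chi(1)\chi .$$
Comparing degrees gives $\Sigma_p(G)=|G:M|\,\Sigma_p(M)$.
\end{proof}

For an abelian group $V$ we write $V^*=\Irr(V)$, and we identify $\Irr(V^*)$ with $V$. If a group $F$ acts on $V$, then $F_v$ denotes the stabilizer of $v\in V$.

\begin{lem}\label{affine}
Let an abelian $p$-group $C$ act on an abelian $p'$-group $Q$ with $\CB_Q(C)=1$. Let $F=Q\rtimes C$ act on an abelian group $V$, and put $G=V^*\rtimes F$. Then $\Irr_{p'}(G)$ is in bijection with $\CB_V(C)\times\Irr(C)$, and the character labelled by $(v,\mu)$ has degree $|Q:Q_v|$. In particular,
$$\Sigma_p(G)=|C|\sum_{v\in\CB_V(C)}|Q:Q_v|^2 .$$
\end{lem}

\begin{proof}
Each $v\in\Irr(V^*)$ extends to $V^*\rtimes F_v$. By \cite[(6.11), (6.17)]{Is2}, the irreducible characters of $G$ are therefore labelled by the pairs $(v,\psi)$, where $v$ runs over representatives of the $F$-orbits on $V$ and $\psi\in\Irr(F_v)$. The character labelled by $(v,\psi)$ has degree $|F:F_v|\,\psi(1)$.

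An orbit has length prime to $p$ if and only if it contains a point fixed by $C$. By Sylow's theorem in a point stabilizer, two such points in one orbit are conjugate under $\NB_F(C)=\CB_Q(C)C=C$. Hence they are equal, and $\CB_V(C)$ is a set of representatives for the orbits of $p'$-length.

Let $v\in\CB_V(C)$. Then $F_v=Q_v\rtimes C$ and $|F:F_v|=|Q:Q_v|$. Any $\psi\in\Irr_{p'}(F_v)$ lies over a $C$-invariant linear character of $Q_v$. This character is trivial, because $Q_v=[Q_v,C]$ by coprime action. Thus $\Irr_{p'}(F_v)=\Irr(C)$, and the lemma follows.
\end{proof}

If $V$ is a $p$-group, then $P=V^*C$ is a self-normalizing Sylow $p$-subgroup of $G$, and the character labelled by $(v,\mu)$ is induced from a linear character of $V^*F_v\geq P$. So in this case Lemma~\ref{affine} makes the correspondence of \cite{N1} and \cite[Theorem C]{GKNT} explicit.

For $p=2$, the lemma already gives a negative answer to Question~\ref{question} which can be checked by hand.

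\begin{exa}
Let $V_1=\FF_{16}$, let $Q_1$ be the subgroup of order $5$ of $\FF_{16}^\times$, and let $C_1$ be generated by $x\mapsto x^2$. Let $V_2=(\FF_{2^{12}})^3$, let $Q_2$ be the group of scalars of order $13$, and let $C_2$ be generated by the map $x\mapsto x^8$, applied to each coordinate. Both $C_1$ and $C_2$ have order $4$, and they fix $2$ and $8^3=512$ vectors, respectively. For $G_i=V_i^*\rtimes(Q_i\rtimes C_i)$, Lemma~\ref{affine} gives
\begin{align*}
|G_1|&=2^6\cdot5, & \Sigma_2(G_1)&=4(1+5^2)=2^3\cdot13,\\
|G_2|&=2^{38}\cdot13, & \Sigma_2(G_2)&=4(1+13^2\cdot511)=2^5\cdot5\cdot2159 .
\end{align*}
The dihedral group $G_3$ of order $2\cdot2159$ has $\Sigma_2(G_3)=2$. Hence $G=G_1\times G_2\times G_3$ satisfies
$$|G|=2^{45}\cdot140335,\qquad\Sigma_2(G)=2^9\cdot140335,$$
although its Sylow $2$-subgroups are not normal.
\end{exa}

From now on, $C=\langle\sigma\rangle$ is a fixed group of order $p$.

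\begin{defi}
A \emph{$p$-pair} $\PC=(V,Q)$ consists of an abelian $p'$-group $Q$ on which $C$ acts with $\CB_Q(C)=1$, and an abelian group $V$ on which $Q\rtimes C$ acts. We call $\PC$ \emph{pure} if $V$ is an elementary abelian $p$-group (possibly trivial). We put
$$G(\PC):=V^*\rtimes(Q\rtimes C),\qquad\alpha(\PC):=\sum_{v\in\CB_V(C)}|Q:Q_v|^2,$$
and $\rho(\PC):=\rho(G(\PC))$.
\end{defi}

By Lemma~\ref{affine},
\begin{equation}\label{rho}
\Sigma_p(G(\PC))=p\,\alpha(\PC),\qquad\rho(\PC)=\frac{\alpha(\PC)_{p'}}{|Q|\,|V|_{p'}} .
\end{equation}
The \emph{product} of two $p$-pairs $(V_1,Q_1)$ and $(V_2,Q_2)$ is $(V_1\times V_2,Q_1\times Q_2)$. Here $C$ acts diagonally, and $Q_i$ acts trivially on $V_j$ for $i\neq j$. The function $\alpha$ is multiplicative on products, and hence so is $\rho$. A product of pure pairs is pure.

It is easy to make $\rho$ small.

\begin{lem}\label{small}
For every positive integer $n$ prime to $p$ there is a pure $p$-pair $\PC$ with $\rho(\PC)=n^{1-p}$.
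\end{lem}

\begin{proof}
Let $\zeta$ be a primitive complex $p$th root of unity. Take $V=1$ and $Q=\ZZ[\zeta]/n\ZZ[\zeta]$, with $\sigma$ acting as multiplication by $\zeta$. Since $1-\zeta$ divides $p$, it is invertible modulo $n$, and so $\CB_Q(C)=1$. Now $\alpha(\PC)=1$ and $|Q|=n^{p-1}$.
\end{proof}

\section{Divisibility of sums of squares of orbit lengths}\label{S3}

In this section $q$ is a prime with $q\equiv1\pmod p$. A sequence $\uu=(u_1,\dots,u_k)$ of positive integers, with $k\geq1$, is called \emph{$q$-admissible} if each $u_j$ is a (possibly empty) product of prime powers that are congruent to $1$ modulo $q^j$. For such a sequence we write $f_0=1$, $f_j=u_1\cdots u_j$, and
\begin{equation}\label{alpha}
\alpha_q(\uu):=1+\sum_{j=1}^kq^{2j}(f_j-f_{j-1}).
\end{equation}

\begin{lem}\label{tower}
Let $\uu=(u_1,\dots,u_k)$ be $q$-admissible. Then there is a $p$-pair $\PC=(V,Q)$ with
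$$|Q|=q^k,\qquad|V|=f_k^{\,p},\qquad\alpha(\PC)=\alpha_q(\uu).$$
It is pure if $f_k$ is a power of $p$.
\end{lem}

\begin{proof}
Let $Q$ be cyclic of order $q^k$. Since $p$ divides $q-1$, we may let $\sigma$ act on $Q$ as an automorphism of order $p$, and then $\CB_Q(C)=1$. Let $Q(j)$ be the subgroup of index $q^j$ in $Q$; it is $C$-invariant.

Suppose that $u$ is a prime power with $u\equiv1\pmod{q^j}$, where $1\leq j\leq k$. Let $Q$ act on $\FF_u$ through a homomorphism $Q\to\FF_u^\times$ with kernel $Q(j)$, and let
$$W=\FF_u\oplus\sigma\FF_u\oplus\dots\oplus\sigma^{p-1}\FF_u$$
be the induced module for $Q\rtimes C$. Then $|W|=u^p$ and $|\CB_W(C)|=u$. Every non-zero vector in any of the $p$ summands has stabilizer $Q(j)$ in $Q$, and so the same holds for every non-zero vector of $W$.

Taking a direct sum over the prime powers of which $u_j$ is the product, we obtain a module $V_j$ with $|V_j|=u_j^p$ and $|\CB_{V_j}(C)|=u_j$, in which every non-zero vector has stabilizer $Q(j)$. Put $V=V_1\oplus\dots\oplus V_k$. If the last non-zero component of $v\in V$ lies in $V_j$, then $|Q:Q_v|=q^j$. Exactly $f_j-f_{j-1}$ vectors of $\CB_V(C)$ have this property, and this yields \eqref{alpha}. If $f_k$ is a power of $p$, then all the fields used have characteristic $p$.
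\end{proof}

Next we fix a prime $r\notin\{p,q\}$ and put
\begin{equation}\label{consts}
g:=p^{(q-1)r(r-1)},\qquad r^c:=(g-1)_r,\qquad r^e:=(q^2-1)_r .
\end{equation}
Note that $g\equiv1\pmod q$ and $c\geq2$. Hence, for every $m\geq c$, the powers of $g$ represent all the residue classes modulo $r^m$ that are congruent to $1$ modulo $r^c$.

The following lifting lemma is the main point. It raises the power of $r$ in $\alpha$ at no cost to the $p'$-part of the group order.

\begin{lem}\label{lift}
Let $\uu=(u_1,\dots,u_k)$ be $q$-admissible, and suppose that $r^{c+e}$ divides $\alpha_q(\uu)$. Then for every $m\geq0$ there is an $n\geq0$ such that $\uu'=(g^nu_1,u_2,\dots,u_k)$ is $q$-admissible and $r^m$ divides $\alpha_q(\uu')$.
\end{lem}

\begin{proof}
We may assume that $m\geq c$. The sequence $\uu'$ is $q$-admissible for every $n$, as $g$ is a power of $p$ congruent to $1$ modulo $q$. By \eqref{alpha}, the number $\alpha_q(\uu)+q^2-1$ is a linear form in $f_1,\dots,f_k$. Passing from $\uu$ to $\uu'$ multiplies each of $f_1,\dots,f_k$ by $g^n$. Therefore
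$$\alpha_q(\uu')=g^n\bigl(\alpha_q(\uu)+q^2-1\bigr)-(q^2-1)=(q^2-1)(g^nz-1),$$
where $z=1+\alpha_q(\uu)/(q^2-1)$. By hypothesis, $z$ lies in the localization $\ZZ_{(r)}$ and $z\equiv1\pmod{r^c}$. So we can choose $n$ with $g^nz\equiv1\pmod{r^m}$.
\end{proof}

To apply Lemma~\ref{lift} we need an initial sequence. Let $d$ be the order of $p$ modulo $q$. We say that $r$ is \emph{good for $q$} if
$$r\nmid q^2-1\qquad\text{and}\qquad r\nmid p^{dq^i}-1\ \text{ for all }i\geq0 .$$

\begin{lem}\label{seed}
There is a $q$-admissible sequence $\uu=(u_1,\dots,u_k)$ such that $r^{c+e}$ divides $\alpha_q(\uu)$ and $f_k$ is a power of $r$. If $r$ is good for $q$, then there is also such a sequence in which $f_k$ is a power of $p$ instead.
\end{lem}

\begin{proof}
(a) Choose $k\geq1$ with $q^{2k}\equiv1\pmod{r^{c+e}}$. Then choose a power $w$ of $r$ which is divisible by $r^{c+e}$ and congruent to $1$ modulo $q^k$. The sequence $\uu=(1,\dots,1,w)$ of length $k$ is $q$-admissible, and
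$$\alpha_q(\uu)=1+q^{2k}(w-1)\equiv0\pmod{r^{c+e}} .$$

(b) Now let $r$ be good for $q$, so that $e=0$. Let $t$ be the order of $q$ modulo $r^c$, and note that $t\geq2$. Put
$$k=tr^c+1,\qquad h=p^{dq^{k-1}} .$$
Then $h\equiv1\pmod{q^k}$, and $(h-1)(1-q^2)$ is prime to $r$. Hence there is an integer $s$ with $1\leq s\leq r^c$ and
$$1+s(h-1)(1-q^2)\equiv0\pmod{r^c}.$$
Let $h'$ be a power of $h$ with $hh'\equiv1\pmod{r^c}$. Define $u_{ti}=h$ and $u_{ti+1}=h'$ for $1\leq i\leq s$, and $u_j=1$ for all other $j\leq k$. This sequence is $q$-admissible. Modulo $r^c$ we have $f_j\equiv h$ if $j\in\{t,2t,\dots,st\}$, and $f_j\equiv1$ otherwise. It follows that
\begin{align*}
\alpha_q(\uu)&\equiv1+\sum_{i=1}^s\bigl(q^{2ti}(h-1)+q^{2ti+2}(1-h)\bigr)\\
&\equiv1+s(h-1)(1-q^2)\equiv0\pmod{r^c}.\qedhere
\end{align*}
\end{proof}

\begin{pro}\label{large}
Let $q\equiv1\pmod p$ and $r\notin\{p,q\}$ be primes. Then there is an integer $k=k(q,r)\geq1$ with the following property. For every $m\geq0$ there is a $p$-pair $\PC=(V,Q)$ with $|Q|=q^k$ such that $q^k\rho(\PC)$ is an integer divisible by $r^m$. If $r$ is good for $q$, then $k$ can be chosen so that all these pairs are pure.
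\end{pro}

\begin{proof}
Take a sequence $\uu=(u_1,\dots,u_k)$ from Lemma~\ref{seed}, using the second kind if $r$ is good for $q$. Its length $k$ does not depend on $m$. The number $w:=(f_k)_{p'}$ is a power of $r$. By Lemma~\ref{lift}, we can multiply $u_1$ by a power of $p$ to obtain a $q$-admissible sequence $\uu'$ such that $r^mw^p$ divides $\alpha_q(\uu')$.

Let $\PC=(V,Q)$ be the pair attached to $\uu'$ in Lemma~\ref{tower}. It is pure if $r$ is good for $q$. We have $|V|_{p'}=w^p$, and so $q^k\rho(\PC)=\alpha_q(\uu')_{p'}/w^p$ by \eqref{rho}. This is an integer divisible by $r^m$.
\end{proof}

\section{The counterexamples}\label{S4}

Proposition~\ref{large} leaves a fixed power of $q$ in the denominator of $\rho$. We remove it by using two primes, each of which is good for the other.

\begin{lem}\label{primes}
There are distinct primes $q\equiv\ell\equiv1\pmod p$ such that $\ell$ is good for $q$ and $q$ is good for $\ell$.
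\end{lem}

\begin{proof}
Choose $a\in\{5,7\}$ with $a\neq p$. As $pa>6$, Zsigmondy's theorem \cite{Z} provides a prime $q$ such that $p$ has order $pa$ modulo $q$. Then $q\equiv1\pmod{pa}$, so $q\geq11$ and $q\notin\{p,a\}$. By Dirichlet's theorem there is a prime $\ell$ with
$$\ell>p^{pa},\qquad\ell\equiv1\pmod p,\qquad\ell\equiv2\pmod{aq}.$$

Since $\ell>p^{pa}\geq q+1$, the prime $\ell$ does not divide $q^2-1$. Suppose that $\ell$ divides $p^{paq^i}-1$ for some $i\geq0$. As $q\nmid\ell-1$, the order of $p$ modulo $\ell$ then divides $pa$, which is impossible because $\ell>p^{pa}$. So $\ell$ is good for $q$.

Next, $\ell^2-1\equiv3\not\equiv0\pmod q$. Let $d'$ be the order of $p$ modulo $\ell$, and suppose that $q$ divides $p^{d'\ell^i}-1$ for some $i\geq0$. Then $a$ divides $d'\ell^i$, and hence $(\ell-1)\ell^i$. This contradicts $\ell\equiv2\pmod a$. So $q$ is good for $\ell$.
\end{proof}

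We can now prove the result from which Theorems A, B and C all follow.

\begin{thm}\label{main}
Let $x$ be a positive rational number with $x_p=1$. Then there is a $p$-pair $\PC=(V,Q)$ with $Q\neq1$ and $\rho(\PC)=x^{p-1}$. If $x=1$, then $\PC$ can be chosen to be pure.
\end{thm}

\begin{proof}
Let $q$ and $\ell$ be as in Lemma~\ref{primes}, and let $b$ be the numerator of $x$.

\smallskip
(a) For each prime $r\neq q$ dividing $b$, Proposition~\ref{large} gives a $p$-pair $\PC_r$ such that $q^{k(q,r)}\rho(\PC_r)$ is an integer divisible by $b_r$. Let $\PC'$ be the product of these pairs; if there are none, we take $\PC'=(1,1)$. Then there is a $t\geq0$ such that $q^t\rho(\PC')$ is an integer divisible by $b$.

\smallskip
(b) Put $k=k(q,\ell)$ and $k'=k(\ell,q)$. By Proposition~\ref{large}, there are pure $p$-pairs $\PC_1$ and $\PC_2$ with
$$q^k\rho(\PC_1)\in\ell^{k'}\ZZ,\qquad\ell^{k'}\rho(\PC_2)\in q^{k+t}\ZZ .$$
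Then $\rho(\PC_1)\rho(\PC_2)\in q^t\ZZ$. So the product $\PC_0$ of $\PC'$, $\PC_1$ and $\PC_2$ satisfies $\rho(\PC_0)\in b\ZZ$. Hence $n:=\rho(\PC_0)/x$ is a positive integer, and it is prime to $p$.

\smallskip
(c) Let $\PC$ be the product of $p-1$ copies of $\PC_0$ and the pair given by Lemma~\ref{small} for $n$. Then $\rho(\PC)=(nx)^{p-1}n^{1-p}=x^{p-1}$. We have $Q\neq1$, since $q^k$ divides $|Q|$. If $x=1$, then $\PC'=(1,1)$, and all the factors of $\PC$ are pure.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem~\ref{main}, there is a pure $p$-pair $\PC=(V,Q)$ with $Q\neq1$ and $\rho(\PC)=1$. The group $G=G(\PC)$ is solvable and satisfies \eqref{crit}. It is an extension of the elementary abelian $p$-group $V^*$ by the Frobenius group $F=Q\rtimes C$. The subgroup $P=V^*C$ is a proper Sylow $p$-subgroup of $G$, and $\NB_G(P)=V^*\NB_F(C)=P$.
\end{proof}

\begin{proof}[Proof of Theorem B]
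We keep the notation of the previous proof. As $\rho(\PC)=1$, by \eqref{rho} we can write $\alpha(\PC)=p^b|Q|$ with $b\geq0$. Let $|V|=p^n$. The subgroup $V^*$ is abelian and normal of index $p|Q|$, so by It\^o's theorem \cite[(6.15)]{Is2} no irreducible character degree of $G$ is divisible by $p^2$. Hence
\begin{equation}\label{profile}
\Sigma_{p,0}(G)=p^{b+1}|Q|,\qquad\Sigma_{p,1}(G)=(p^{n+1}-p^{b+1})|Q|,
\end{equation}
and $\Sigma_{p,i}(G)=0$ for $i\geq2$.

We claim that $1\leq b<n$. The Frobenius group $F$ has an irreducible character of degree $p$. So $\Sigma_{p,1}(G)>0$, and $b<n$. In particular $V\neq1$, whence $\CB_V(C)$ is a non-trivial $p$-group. For $v\in\CB_V(C)$, the group $C$ acts on $Q/Q_v$ without non-trivial fixed points, and so $|Q:Q_v|\equiv1\pmod p$. Thus $\alpha(\PC)\equiv|\CB_V(C)|\equiv0\pmod p$, which gives $b\geq1$.

Let $\zeta$ be a primitive complex $p$th root of unity. Let $\sigma$ act as multiplication by $\zeta$ on the abelian group $A=\ZZ[\zeta]/(1-\zeta)^{n-b+1}\ZZ[\zeta]$, which has order $p^{n-b+1}$. Then $R=A\rtimes C$ has order $p^{n-b+2}$ and $|R:R'|=p^2$, and its non-linear irreducible characters have degree $p$. Let $H$ be the direct product of $R$ and a cyclic group of order $p^{b-1}|Q|$. This is a nilpotent group of order $p^{n+1}|Q|$. It has $p^{b+1}|Q|$ linear characters, and all its other irreducible characters have degree $p$. By \eqref{profile}, we get $\Sigma_{p,i}(H)=\Sigma_{p,i}(G)$ for all $i\geq0$.
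\end{proof}

\begin{proof}[Proof of Theorem C]
Apply Theorem~\ref{main} with $x=\rho(X)^{-1}$, and let $Y=G(\PC)$. Since $V^*$, $Q$ and $C$ are abelian, $Y$ is solvable of derived length at most $3$. By Lemma~\ref{basic}(i), we have $\rho(X^{p-1}\times Y)=\rho(X)^{p-1}x^{p-1}=1$.
\end{proof}

\section{Groups for which the criterion is valid}

\begin{proof}[Proof of Theorem D]
(i) Kessar and Malle \cite{KM} proved that all irreducible characters in a block with abelian defect groups have height zero. As $P$ is abelian, $\Irr_{p'}(G)$ is therefore the set of irreducible characters in the $p$-blocks of maximal defect. By weak block orthogonality \cite[Chapter 15]{Is2}, the character $\sum_{\chi\in\Irr_{p'}(G)}\chi(1)\chi$ vanishes on $P\smallsetminus\{1\}$. Hence $|P|$ divides its degree $\Sigma_p(G)$. Together with \eqref{crit}, this shows that $|G|$ divides $\Sigma_p(G)$. Since $\Sigma_p(G)\leq|G|$, every irreducible character of $G$ has $p'$-degree. Then $P$ is normal by the It\^o--Michler theorem \cite{Mi}.

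\smallskip
In the remaining cases we put $M=\OB^{p'}(G)$. Then $P\leq M$, and $\rho(M)=1$ by Lemma~\ref{basic}(ii). It suffices to show that $P$ is normal in $M$, as it is then characteristic in $M$.

\smallskip
(ii) Here $M$ has a normal $p$-complement $K$. Let $\Irr_P(K)$ be the set of $P$-invariant irreducible characters of $K$. Every character in $\Irr_{p'}(M)$ lies over some $\theta\in\Irr_P(K)$, and every such $\theta$ extends to $M$ by \cite[(8.16)]{Is2}. By \cite[(6.17)]{Is2} we obtain
$$\Sigma_p(M)=|P:P'|\sum_{\theta\in\Irr_P(K)}\theta(1)^2 .$$
As $\rho(M)=1$, the last sum is divisible by $|K|$. It is also at most $|K|$, and so $\Irr_P(K)=\Irr(K)$. By Brauer's permutation lemma \cite[(6.32)]{Is2}, the group $P$ stabilizes every conjugacy class of $K$. Each class has size prime to $p$, and therefore meets $\CB_K(P)$. Thus $K$ is the union of the conjugates of $\CB_K(P)$, which forces $\CB_K(P)=K$. Hence $M=K\times P$.

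\smallskip
(iii) Suppose that a prime $q\neq p$ divides $|M|$. Then $M$ is a $\{p,q\}$-group, so every non-linear character in $\Irr_{p'}(M)$ has degree divisible by $q$. Also $M/M'$ is a $p$-group, because $M=\OB^{p'}(M)$. It follows that
$$\Sigma_p(M)\equiv|M:M'|\not\equiv0\pmod q,$$
contrary to $\rho(M)=1$. Hence $M=P$.
\end{proof}

\end{document}
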